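\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The sharp threshold for Kirchhoff--Schr\"odinger equations]{The sharp existence threshold for Kirchhoff--Schr\"odinger equations in $\R^2$ with critical exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the equation
$$
m\left(\int_{\R^2}(|\nabla u|^2+b(x)u^2)\,dx\right)(-\Delta u+b(x)u)=A(x)f(u)\quad\text{in }\R^2,
$$
with a possibly indefinite potential $b$, a possibly unbounded weight $A$, and $f(s)\sim\gamma s^{-1}e^{\alpha_0s^2}$. We find the number $\gamma^*$ such that ground states exist for all admissible $f$ if and only if $\gamma>\gamma^*$. For a class of weights containing the bounded ones, we express $\gamma^*$ through the Robin function of $-\Delta+b$. For a class of radial potentials, and for the Dirichlet problem in a disc, the same number is the threshold for the existence of any nontrivial solution.
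\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem
$$
m\left(\int_{\R^2}(|\nabla u|^2+b(x)u^2)\,dx\right)(-\Delta u+b(x)u)=A(x)f(u)\quad\text{in }\R^2.\leqno{(P)}
$$
Here $b,A\in L^\infty_{\rm loc}(\R^2)$, the functions $m:[0,\infty)\to(0,\infty)$ and $f:\R\to[0,\infty)$ are continuous, and $f=0$ on $(-\infty,0]$. The unknown belongs to
$$
H:=\Big\{u\in W^{1,2}(\R^2):\int_{\R^2}bu^2\,dx<\infty\Big\}.
$$
Coefficients that depend on the energy of the solution go back to Kirchhoff's model of a vibrating string \cite{Kir}, and their variational study to \cite{ACM}. When $f$ grows like $e^{\alpha_0s^2}$, the usual way to recover compactness, following \cite{FMR}, is to ask that $\liminf_{s\to\infty}sf(s)e^{-\alpha_0s^2}$ exceed some constant. Furtado and Zanata \cite{FZ} treated $(P)$ in this way for $b\ge0$. Our aim is to find the best constant, with no sign condition on $b$.

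Let $M(t):=\int_0^tm$ and fix $\theta\ge1$. On the nonlocal term we assume:
\begin{itemize}
\item[$(M_1)$] $m_0:=\inf m>0$;
\item[$(M_2)$] $m(t)/t^{\theta-1}$ is nonincreasing in $(0,\infty)$.
\end{itemize}
The value $\theta=2$ covers Kirchhoff's affine coefficient, and $\theta=1$ covers the Schr\"odinger equation $m\equiv1$.

For open $\Omega\subset\R^2$, let $\lambda_1(\Omega)$ be the infimum of $\int(|\nabla u|^2+bu^2)$ over $u\in W_0^{1,2}(\Omega)$ with $\int u^2=1$. As in \cite{FZ}, the potential and the weight satisfy Sirakov's conditions \cite{Sir}:
\begin{itemize}
\item[$(b_1)$] $\lambda_1(\R^2)>0$;
\item[$(b_2)$] $\lambda_1(\{|x|>r\})\to\infty$ as $r\to\infty$;
\item[$(b_3)$] $b\ge-b_0$ for some $b_0>0$;
\item[$(A_1)$] $A\ge1$;
\item[$(A_2)$] $A\le C_0(1+(b^+)^{1/\beta_0})$ for some $\beta_0>1$ and $C_0>0$.
\end{itemize}
Then $\|u\|^2:=\int(|\nabla u|^2+bu^2)$ defines a Hilbert norm on $H$, whose square is equivalent to $\int(|\nabla u|^2+(1+b^+)u^2)$. The space $C_c^\infty(\R^2)$ is dense in $H$, and $H$ embeds compactly into $L^p_A:=L^p(\R^2,A\,dx)$ for $2\le p<\infty$; see \cite{Sir,FZ}.

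With $F(s):=\int_0^sf$, our conditions on the nonlinearity are:
\begin{itemize}
\item[$(F_1)$] as $s\to\infty$, $f(s)e^{-\alpha s^2}$ tends to $0$ if $\alpha>\alpha_0$ and to $\infty$ if $\alpha<\alpha_0$, where $\alpha_0>0$;
\item[$(F_2)$] $f(s)=o(s)$ as $s\to0^+$, and $F(s)=o(sf(s))$ as $s\to\infty$;
\item[$(F_3)$] $2\theta F(s)\le sf(s)$ for $s>0$.
\end{itemize}
Sometimes we add
\begin{itemize}
\item[$(F_4)$] $f(s)/s^{2\theta-1}$ is nondecreasing in $(0,\infty)$.
\end{itemize}
If $\theta>1$, then $(F_1)$ and $(F_4)$ imply the other two conditions; for the second half of $(F_2)$, use $F(s)\le sf((1-\delta)s)+\delta sf(s)$. We measure the size of $f$ by
$$
\gamma_f:=\liminf_{s\to\infty}\frac{2\alpha_0s^2F(s)}{e^{\alpha_0s^2}}\ \ge\ \liminf_{s\to\infty}\frac{sf(s)}{e^{\alpha_0s^2}}.
$$

The energy, the Nehari set and the Nehari level are
$$
I(u):=\frac12M(\|u\|^2)-\int_{\R^2}AF(u)\,dx,\quad
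\mathcal N:=\{u\ne0:I'(u)u=0\},\quad d^*:=\inf_{\mathcal N}I.
$$
A \emph{least energy solution} minimizes $I$ among nontrivial solutions. A \emph{ground state} is a nontrivial solution with $I(u)=d^*$; this is the kind of solution sought in \cite{FZ}.

To the pair $(b,A)$ we attach its Trudinger--Moser exponent and its concentration level,
\begin{align*}
\alpha_*&:=\sup\Big\{\alpha>0:\sup_{\|v\|\le1}\int_{\R^2}A(e^{\alpha v^2}-1)\,dx<\infty\Big\},\\
\K&:=\sup\Big\{\limsup_{n\to\infty}\int_{\R^2}A(e^{\alpha_*v_n^2}-1)\,dx:\ \|v_n\|\le1,\ v_n\wto0\text{ in }H\Big\}.
\end{align*}
We shall see that $4\pi(1-1/\beta_0)\le\alpha_*\le4\pi$. Put
$$
t_*:=\frac{\alpha_*}{\alpha_0},\qquad \gamma^*:=\frac{t_*\,m(t_*)}{e\,\K}\in[0,\infty].
$$
Conditions $(M_1)$--$(M_2)$, $(b_1)$--$(b_3)$ and $(A_1)$--$(A_2)$ are in force throughout, and $\alpha_0>0$ is fixed. The main result says that $\gamma^*$ is the exact threshold, and it also settles the case of equality.

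\begin{theorem}\label{T1}
\emph{(i)} If $f$ satisfies $(F_1)$--$(F_3)$ and $\gamma_f>\gamma^*$, then $(P)$ has a positive least energy solution. Under $(F_4)$ this solution is a ground state.

\emph{(ii)} For every finite $\gamma$ with $0<\gamma\le\gamma^*$ there is $f\in C^1(\R)$, satisfying $(F_1)$--$(F_4)$ and $\lim_{s\to\infty}sf(s)e^{-\alpha_0s^2}=\gamma$, for which $(P)$ has no ground state.
\end{theorem}

To compute $\gamma^*$, let $G$ be the Green function of $-\Delta+b$ in $\R^2$, and define the positive continuous function $r_b$ by
$$
G(x,y)=\frac1{2\pi}\log\frac{r_b(x)}{|x-y|}+o(1)\quad\text{as }y\to x.
$$
We need to exclude weights with very thin peaks going to infinity:
\begin{itemize}
\item[$(A_3)$] the function $A^*(x):=\|A\|_{L^\infty(B_1(x))}$ also satisfies $(A_2)$.
\end{itemize}
This holds if $A$ is bounded. It also follows from $(A_2)$ if either $A$ or $1+b^+$ takes uniformly comparable values at points less than one unit apart.

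\begin{theorem}\label{T2}
Suppose $(A_3)$ and let $\Lambda:=\esssup_{\R^2}Ar_b^2$. Then $\Lambda<\infty$, $\alpha_*=4\pi$ and $\K=\pi e\Lambda$. Moreover, with $M_R:=\|b\|_{L^\infty(B_R(0))}$,
\begin{equation}\label{formula}
\gamma^*=\frac{4\,m(4\pi/\alpha_0)}{e^2\alpha_0\Lambda}\le e^{-2}\gamma_{FZ},\qquad
\gamma_{FZ}:=\frac4{\alpha_0}m\Big(\frac{4\pi}{\alpha_0}\Big)\inf_{R>0}\frac{e^{R^2M_R/2}}{R^2}.
\end{equation}
\end{theorem}

Condition $(A_3)$ cannot be dropped from Theorem \ref{T2}.

\begin{theorem}\label{T3}
For every $\beta_0>1$ there are $b\ge1+|x|^2$ and $A$ satisfying $(A_1)$--$(A_2)$ such that $\alpha_*=4\pi(1-1/\beta_0)$ and $\gamma^*=\infty$.
\end{theorem}

Theorem \ref{T1}(ii) does not exclude solutions of higher energy. In a radial setting we can exclude these too.

\begin{theorem}\label{T4}
Let $A\equiv1$, and let $b$ be continuous, radial, nondecreasing in $|x|$, unbounded, and zero near the origin. Then the function $f$ in Theorem \ref{T1}\emph{(ii)} can be chosen so that $(P)$ has no nontrivial solution.
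\end{theorem}

The method also gives the threshold for the Dirichlet problem
$$
-m\left(\int_{B_R}|\nabla u|^2\,dx\right)\Delta u=f(u)\quad\text{in }B_R,\qquad u\in W^{1,2}_0(B_R).\leqno{(P_R)}
$$

\begin{theorem}\label{T5}
Let $\gamma_R:=4m(4\pi/\alpha_0)/(e^2\alpha_0R^2)$. If $(F_1)$--$(F_3)$ hold and $\gamma_f>\gamma_R$, then $(P_R)$ has a positive solution. If $0<\gamma\le\gamma_R$, there is $f$ satisfying $(F_1)$--$(F_4)$ and $\lim_{s\to\infty}sf(s)e^{-\alpha_0s^2}=\gamma$ for which $(P_R)$ has no nontrivial solution.
\end{theorem}

We first compare these results with \cite{FZ}, referring to its arXiv version. Theorems 1.2 and 1.4 there correspond to $\theta=2$ and to $m\equiv1$. They require $b\ge0$ and $\liminf sf(s)e^{-\alpha_0s^2}>\gamma_{FZ}$. For indefinite $b$ that paper requires a global bound $f(s)>C_ps^{p-1}$ instead (see Remark \ref{power}). Under $(A_3)$, we remove the sign condition and lower the constant, by a factor of at least $e^2$, to its optimal value. We also dispense with the superadditivity of $M$, the strict Ambrosetti--Rabinowitz condition and the bound $F\le K_0f$.

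The results of \cite{FZ} are stated without $(A_3)$, and in that generality they need a correction. The proof of \cite[Lemma 2.2]{FZ} treats the norms of the embeddings $H\hookrightarrow L^{2k}$ as harmless uniformly in $k$, although they are unbounded. The functions $f$ that we construct satisfy conditions $(f_1)$--$(f_4)$ of that paper. Hence Theorems \ref{T1}(ii) and \ref{T3} give data that satisfy all the hypotheses of \cite[Theorem 1.2]{FZ} and have no solution at the level $d^*$.

Sufficient conditions for other planar Kirchhoff problems with critical growth can be found in \cite{FS,NT,CTW,CRTW}. The only optimal constant of this kind known to us is due to Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS}. It concerns mountain pass solutions of the local autonomous equation, and its proof uses scaling and rearrangement. For $m=b=A=1$ and $\alpha_0=4\pi$ it equals $e^{2\gamma_E-2}/(4\pi)$ in our normalization, where $\gamma_E$ is Euler's constant. That case is excluded by $(b_2)$, but \eqref{formula} returns the same value, since $r_b=2e^{-\gamma_E}$ there. For $(P_1)$ with $m\equiv1$ and $\alpha_0=4\pi$, de Figueiredo, do \'O and Ruf \cite{FOR} proved existence above $1/(e\pi)$, while de Figueiredo and Ruf \cite{FR} obtained nonexistence for small constants. Theorem \ref{T5} closes this gap: the threshold is $1/(e^2\pi)$.

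Several of our tools have precedents. The identity $\K=\pi e\Lambda$ extends formulas of Carleson and Chang \cite{CC} and of Flucher \cite{Flu}. Optimal concentrating sequences were used in a minimax estimate in \cite{FOR}. Forcing concentration by making the nonlinearity small on a long interval is an idea used in \cite{Thi,IMNS}, and truncation at a fraction of the height comes from blow-up analysis \cite{Li,AD}. The proof of Theorem \ref{T1}, however, needs no information on the shape or the location of concentrating functions. This is why it applies to all weights satisfying $(A_1)$--$(A_2)$.

Section \ref{S2} contains the Trudinger--Moser inequalities and the computation of $\K$. Section \ref{S3} sets up the mountain pass structure, and Section \ref{S4} estimates its level. The theorems are proved in Section \ref{S5}.

\section{Preliminary results}\label{S2}

Integrals are over $\R^2$ unless a domain is shown, $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, and $\langle\cdot,\cdot\rangle$ is the inner product of $H$. We write $u\wedge s:=\min\{u,s\}$ and $\Phi_\alpha(s):=e^{\alpha s^2}-1$. For $r\ge1$ and $\delta>0$,
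\begin{equation}\label{split}
\Phi_\alpha^r\le\Phi_{r\alpha},\qquad
\Phi_\alpha(s+t)\le\Phi_{(1+\delta)^2\alpha}(s)+\Phi_{(1+1/\delta)^2\alpha}(t),
\end{equation}
the latter because $|s+t|\le\max\{(1+\delta)|s|,(1+1/\delta)|t|\}$. By $(b_3)$ and the compact embedding,
\begin{equation}\label{grad}
v_n\wto0\text{ in }H\quad\Longrightarrow\quad\limsup\|\nabla v_n\|_2\le\limsup\|v_n\|.
\end{equation}
For $0<\eps<R$ and $\ell:=\log(R/\eps)$, Moser's function
$$
\psi_{\eps,R}(x):=(2\pi\ell)^{-1/2}\min\{\ell,\log^+(R/|x|)\}
$$
satisfies
\begin{equation}\label{moser}
\|\nabla\psi_{\eps,R}\|_2=1,\qquad\|\psi_{\eps,R}\|_2^2\le\frac{R^2}{4\ell},\qquad\psi_{\eps,R}^2=\frac\ell{2\pi}\ \text{ on }\overline{B_\eps}.
\end{equation}

We use the following known facts.

\begin{lemma}\label{known}
\emph{(i) (\cite{Cao,AT})} If $v\in W^{1,2}(\R^2)$ and $\alpha>0$, then $\Phi_\alpha(v)\in L^1(\R^2)$. If $\alpha\|\nabla v\|_2^2\le\kappa<4\pi$, then $\int\Phi_\alpha(v)\le C_\kappa\alpha\|v\|_2^2$.

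\emph{(ii) (\cite{Ruf})} If $\|\nabla v\|_2^2+\|v\|_2^2\le1$, then $\int\Phi_{4\pi}(v)\le C$.

\emph{(iii) (\cite{Mos,CC}; see also \cite{FOR})} If $z_n\in W_0^{1,2}(B_R)$ and $\|\nabla z_n\|_2\le1$, then $\int\Phi_{4\pi}(z_n)\le CR^2$. If also $z_n\wto0$, then $\limsup\int\Phi_{4\pi}(z_n)\le\pi eR^2$.
\end{lemma}

\begin{lemma}\label{TM}
\emph{(i)} $A\Phi_\alpha(v)\in L^1(\R^2)$ for all $v\in H$ and $\alpha>0$, and $4\pi(1-1/\beta_0)\le\alpha_*\le4\pi$.

\emph{(ii)} If $u_n,u\in H$ and $\alpha\limsup\|u_n-u\|^2<\alpha_*$, then $(\Phi_\alpha(u_n))$ is bounded in $L^r_A$ for some $r\in(1,2)$.
\end{lemma}

\begin{proof}
Every sequence in the unit ball of $H$ has a subsequence $v_n\wto v$, and then $\limsup\|v_n-v\|\le1$. Write $v_n=(v_n-v)+v$. By \eqref{split}, \eqref{grad} and Lemma \ref{known}(i), $\int\Phi_\alpha(v_n)$ is bounded if $\alpha<4\pi$. So $\int\Phi_\alpha(\cdot)$ is bounded on the unit ball for such $\alpha$.

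Let $q:=\beta_0/(\beta_0-1)$. Checking at $0$ and at infinity, we see that $(|s|^{-2/\beta_0}\Phi_\alpha(s))^q\le C\Phi_{q\alpha}(s)$. Hence $(A_2)$ and H\"older's inequality give
$$
\int A\Phi_\alpha(v)\le C\int\Phi_\alpha(v)+C\Big(\int b^+v^2\Big)^{1/\beta_0}\Big(\int\Phi_{q\alpha}(v)\Big)^{1/q}.
$$
This proves the integrability and $\alpha_*\ge4\pi/q$. The functions $\psi_{\eps,1}/\|\psi_{\eps,1}\|$ and $(A_1)$ show that $\alpha_*\le4\pi$.

Part (ii) follows from (i) and \eqref{split}, with $r>1$ and $\delta>0$ chosen so that $r(1+\delta)^2\alpha\limsup\|u_n-u\|^2<\alpha_*$.
\end{proof}

Next we construct the Green function. Let $E(y):=-\frac1{2\pi}\eta(y)\log|y|$, where $\eta\in C_c^\infty$ equals $1$ near $0$. Then $-\Delta E=\delta_0+\varphi$ with $\varphi\in C_c^\infty$. Let $w_x\in H$ solve
$$
-\Delta w_x+bw_x=-\varphi(\cdot-x)-bE(\cdot-x),
$$
and set $G(x,y):=E(y-x)+w_x(y)$. The right-hand side above depends continuously on $x$ in $L^2$. So $w_x$ depends continuously on $x$ in $H$ and in $W^{2,2}_{\rm loc}$. Therefore
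$$
G(x,y)=-\frac1{2\pi}\log|x-y|+g(x,y),\qquad g\in C(\R^2\times\R^2),\qquad r_b(x)=e^{2\pi g(x,x)}.
$$
If $\rho$ is bounded with compact support, then $U_\rho:=\int G(x,\cdot)\rho(x)\,dx$ belongs to $H$, and
\begin{equation}\label{green}
\langle U_\rho,v\rangle=\int\rho v\quad(v\in H),\qquad\|U_\rho\|^2=\iint G(x,y)\rho(x)\rho(y).
\end{equation}
Apply the Cauchy--Schwarz inequality in \eqref{green} with $\rho$ uniform on an annulus, and let the annulus shrink to $\partial B_R(x_0)$. The mean of $\log|x-y|$ over pairs of points of this circle is $\log R$. Hence
\begin{equation}\label{circle}
\Big(\frac1{2\pi R}\int_{\partial B_R(x_0)}v\Big)^2\le\frac{\|v\|^2}{2\pi}\Big(\log\frac{r_b(x_0)}R+o(1)\Big)\quad\text{as }R\to0,
\end{equation}
where $o(1)$ does not depend on $v\in H$.

\begin{lemma}\label{local}
There are $R_1\in(0,1/4)$ and $C>0$, depending only on $b_0$, and for each $x_0$ a function $\kappa$ with $\kappa(R)\to1$ as $R\to0$, such that the following holds for $B=B_R(x_0)$, $R\le R_1$.

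\emph{(i)} If $w_n\in W_0^{1,2}(B)$ and $\|w_n\|\le1$, then $\int_Be^{4\pi w_n^2}\le CR^2$. If also $w_n\wto0$, then $\limsup\int\Phi_{4\pi}(w_n)\le\kappa(R)\pi eR^2$.

\emph{(ii)} If $\xi\in H$ is orthogonal to $W_0^{1,2}(B)$ and $\|\xi\|\le1$, then
$$
\sup_{B_{R/2}(x_0)}\xi^2\le\frac C{R^2}\int_B\xi^2,\qquad e^{4\pi\xi(x_0)^2}\le\kappa(R)\frac{r_b(x_0)^2}{R^2}.
$$
\end{lemma}

\begin{proof}
(i) We use a ground state transform, as in \cite{Tin}. Let $\phi(r):=J_0(\sqrt{b_0}\,r)$ be the radial solution of $-\Delta\phi=b_0\phi$ with $\phi(0)=1$. Choose $R_1$ so that $1/2\le\phi\le1$ on $[0,R_1]$, and put
$$
\sigma(r):=r\exp\int_0^r(\phi(s)^{-2}-1)\frac{ds}s.
$$
Then $\sigma'=\sigma/(r\phi^2)$, $r\le\sigma\sigma'\le Cr$, and $\sigma(r)/r\to1$ as $r\to0$. Let $w_n^*$ be the Schwarz symmetrization of $|w_n|$. Define a radial $z_n\in W_0^{1,2}(B_{\sigma(R)})$ by $z_n(\sigma(r)):=w_n^*(r)/\phi(r)$. Then
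$$
\|\nabla z_n\|_2^2=\int_{B_R}\phi^2|\nabla(w_n^*/\phi)|^2=\|\nabla w_n^*\|_2^2-b_0\|w_n^*\|_2^2\le\|w_n\|^2\le1.
$$
Also $\|z_n\|_2\le C\|w_n\|_2$ and $\int\Phi_{4\pi}(w_n)\le\int\Phi_{4\pi}(z_n)$. Now apply Lemma \ref{known}(iii).

(ii) We have $-\Delta\xi+b\xi=0$ in $B$, so $-\Delta|\xi|\le b_0|\xi|$ there by Kato's inequality. The first estimate is the local maximum principle for subsolutions. Next,
$$
\xi(x_0)=\frac1{2\pi R}\int_{\partial B}\xi-\frac1{2\pi}\int_Bb(y)\xi(y)\log\frac R{|y-x_0|}\,dy.
$$
For fixed $x_0$ the last term is $O(R)$, uniformly in $\xi$. The second estimate follows from \eqref{circle}.
\end{proof}

Given such a ball $B$ and $v$ with $\|v\|\le1$, write $v=w+\xi$, where $w$ is the orthogonal projection of $v$ onto $W_0^{1,2}(B)$. Put $\hat w:=w/\|w\|$ and $\hat\xi:=\xi/\|\xi\|$, with $0/0:=0$. Since $\|w\|^2+\|\xi\|^2\le1$, the Cauchy--Schwarz inequality in $\R^2$ gives the pointwise bound
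\begin{equation}\label{CS}
v^2\le\hat w^2+\hat\xi^2.
\end{equation}

\begin{proposition}\label{level}
If $(A_3)$ holds, then $\alpha_*=4\pi$ and $\K=\pi e\Lambda<\infty$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,R_1]$. By $(A_3)$ the embedding $H\hookrightarrow L^2_{A^*}$ is compact. So there is $L>1$ such that $\int_{\{|x|>L-1\}}A^*v^2\le\delta^2$ whenever $\|v\|\le1$. In the first two steps we prove that, if $\|v_n\|\le1$ and $v_n\wto0$, then
\begin{equation}\label{upper}
\limsup\int A\Phi_{4\pi}(v_n)\le C\delta^2+\pi e\esssup_{B_{L+1}}Ar_b^2,
\end{equation}
where $C$ depends only on $b_0$.

\emph{Step 1: the region $|x|\ge L$.} Tile the plane by squares of side $1/4$ and keep those that meet this region. For each such square $S$, let $a:=\|A\|_{L^\infty(S)}$ and $R:=\delta a^{-1/2}$, and take the balls of radius $R$ centred at a maximal $R/2$-separated subset of $S$. Call all these balls $B^j$, with parameters $a_j$ and $R_j$. The concentric balls $\frac12B^j$ belonging to $S$ cover $S$. The overlap of the $B^j$ is bounded by an absolute constant. On $B^j$ we have $|x|>L-1$ and $A^*\ge a_j=\delta^2R_j^{-2}$. Thus
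$$
\int_{\{|x|\ge L\}}A\Phi_{4\pi}(v_n)\le\sum_ja_j\int_{\frac12B^j}\Phi_{4\pi}(v_n).
$$

Suppose that $\int_{B^j}|\nabla v_n|^2\le1/2$. Take a cutoff $\eta_j$ supported in $B^j$, equal to $1$ on $\frac12B^j$, with $|\nabla\eta_j|\le3/R_j$. For large $n$, independently of $j$,
$$
\|\nabla(\eta_jv_n)\|_2\le2^{-1/2}+3\delta^{-1}\|v_n\|_{L^2_{A^*}}\le3/4.
$$
By Lemma \ref{known}(i), all these balls together contribute at most $C\int A^*v_n^2=o(1)$.

By \eqref{grad}, the number of remaining balls is bounded by an absolute constant for large $n$. In each of them we use \eqref{CS}. Lemma \ref{local}(ii) gives $\hat\xi^2\le C\delta^{-2}\int_{B^j}A^*\hat\xi^2\le C$ on $\frac12B^j$. By Lemma \ref{local}(i), such a ball contributes at most $Ca_jR_j^2=C\delta^2$.

\emph{Step 2: the region $|x|\le L$.} Pass to a subsequence that realizes the upper limit and along which $|\nabla v_n|^2dx$ converges vaguely to a measure $\nu$. By \eqref{grad}, $\nu(\R^2)\le1$. If $\nu(\{x\})<1$, a cutoff and Lemma \ref{known}(i) show that $\Phi_{4\pi}(v_n)\to0$ in $L^1$ of a neighbourhood of $x$. So we may assume that $\nu=\delta_{x_0}$ with $|x_0|\le L$, and it is enough to integrate over $B_r(x_0)$, with $r$ as small as we wish.

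Fix $R\le R_1$ and write $v_n=w_n+\xi_n$ with respect to $B_R(x_0)$. Interior estimates bound $\xi_n$ and $\hat\xi_n$ in $C^1(\overline{B_{R/2}(x_0)})$. Since $\nabla v_n$ concentrates at $x_0$, the norms $\|w_n\|$ stay away from zero, and so $\hat w_n\wto0$. For $r<R/2$, inequality \eqref{CS} and Lemma \ref{local} yield
$$
\limsup\int_{B_r(x_0)}Ae^{4\pi v_n^2}\le\|A\|_{L^\infty(B_r(x_0))}\,e^{C_Rr}\kappa(R)\frac{r_b(x_0)^2}{R^2}\big(\kappa(R)\pi eR^2+\pi r^2\big).
$$
Let $r\to0$ and then $R\to0$. As $r_b$ is continuous, \eqref{upper} follows.

\emph{Step 3: the exponent.} Let $\alpha<4\pi$, $\|v_n\|\le1$ and $v_n\wto v$. Then \eqref{split}, Lemma \ref{TM}(i) and \eqref{upper}, applied to a multiple of $v_n-v$, show that $\int A\Phi_\alpha(v_n)$ is bounded. Hence $\alpha_*=4\pi$. Now \eqref{upper} gives $\K<\infty$ and, as $\delta\to0$, also $\K\le\pi e\Lambda$.

\emph{Step 4: the lower bound.} Let $x_0$ be a Lebesgue point of $\log A$. Let $\rho$ be a bounded probability density with compact support. Put $\rho_\eps:=\eps^{-2}\rho((\cdot-x_0)/\eps)$, $U:=U_{\rho_\eps}$ and $v_\eps:=U/\|U\|$. By \eqref{green}, as $\eps\to0$,
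$$
4\pi\|U\|^2=\log\frac{r_b(x_0)^2}{\eps^2}-2\iint\log|x-y|\,\rho(x)\rho(y)+o(1).
$$
Since $|\langle U,\varphi\rangle|\le\|\varphi\|_\infty$ for $\varphi\in C_c^\infty$, we get $v_\eps\wto0$. We have $v_\eps^2\ge2U-\|U\|^2$ and $\int\rho_\eps U=\|U\|^2$. So Jensen's inequality gives
\begin{align*}
\log\int_{\{\rho_\eps>0\}}Ae^{4\pi v_\eps^2}
&\ge\int\rho_\eps\log\frac A{\rho_\eps}+4\pi\|U\|^2\\
&=\log\big(A(x_0)r_b(x_0)^2\big)-\int\rho\log\rho-2\iint\log|x-y|\,\rho(x)\rho(y)+o(1).
\end{align*}
Also $\int_{\{\rho_\eps>0\}}A\to0$, so the limit of the last line is at most $\log\K$.

Let $\rho$ run through the normalized restrictions to large discs of $\rho_\infty:=\pi^{-1}(1+|x|^2)^{-2}$, the extremal of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}. We have $2\int\log|x-y|\rho_\infty(y)\,dy=\log(1+|x|^2)$ and $\int\rho_\infty\log(1+|x|^2)=1$. Hence the two terms containing $\rho$ tend together to $(\log\pi+2)-1$. Thus $\K\ge\pi eA(x_0)r_b(x_0)^2$ for almost every $x_0$.
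\end{proof}

\section{Variational framework}\label{S3}

In this section and the next, $f$ satisfies $(F_1)$--$(F_3)$. For $\eps>0$, $\alpha>\alpha_0$ and $q\ge0$ there is $C$ such that
\begin{equation}\label{growth}
f(s)\le\eps|s|+C|s|^q\Phi_\alpha(s),\qquad s\in\R.
\end{equation}
By Lemma \ref{TM} and Vitali's theorem, $u\mapsto f(u)$ is continuous from $H$ to $L^2_A$. Therefore $I\in C^1(H,\R)$ and
$$
I'(u)v=m(\|u\|^2)\langle u,v\rangle-\int Af(u)v.
$$
By a solution of $(P)$ we mean a critical point of $I$. Testing with $u^-$ shows that solutions are nonnegative. They lie in $W^{2,p}_{\rm loc}$ for all $p<\infty$, so the nontrivial ones are positive by the strong maximum principle.

By $(M_2)$, $m(s)\ge m(t)(s/t)^{\theta-1}$ for $0<s\le t$. Integrating over $(\tau,t)$, we find
\begin{equation}\label{M}
\theta\big(M(t)-M(\tau)\big)\ge m(t)\,t\big(1-(\tau/t)^\theta\big)\ge m(t)(t-\tau),\qquad0\le\tau\le t.
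\end{equation}
This inequality takes the place of superadditivity. With $\tau=0$ it gives $\theta M(t)\ge tm(t)$, so $M(t)/t^\theta$ is nonincreasing.

\begin{lemma}\label{geometry}
There is $\varrho>0$ such that $I(u)\ge m_0\|u\|^2/4$ and $I'(u)u\ge m_0\|u\|^2/2$ for $\|u\|\le\varrho$. If $u^+\ne0$, then $I(\tau u)\to-\infty$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
For small $\|u\|$, inequality \eqref{growth} with $q=2$ and Lemma \ref{TM} give
$$
2\int AF(u)\le\int Af(u)u\le\eps\|u\|_{L^2_A}^2+C\|u\|_{L_A^6}^3\Big(\int A\Phi_{2\alpha}(u)\Big)^{1/2}\le\frac{m_0}2\|u\|^2,
$$
if $\eps$ is chosen small first. This proves the first claim. The second holds because $M$ grows at most polynomially, while $F\ge0$ grows faster than any power.
\end{proof}

Let $\Gamma$ be the set of continuous paths in $H$ from $0$ to a point where $I<0$. By the Mountain Pass Theorem, $I$ has a Palais--Smale sequence at the level
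$$
c^*:=\inf_{p\in\Gamma}\max_{\tau\in[0,1]}I(p(\tau))>0.
$$

\section{Minimax estimates}\label{S4}

The factor $e$ in the definition of $\gamma^*$ comes from the inequality $e^z\ge ez$, which we use to bound the primitive $F$ along a whole ray.

\begin{proposition}\label{minimax}
If $\gamma_f>\gamma^*$, then $c^*<\frac12M(t_*)$.
\end{proposition}

\begin{proof}
Choose $0<\gamma<\gamma_f$ and $0<\ell<\K$ with $e\gamma\ell>t_*m(t_*)$. There is $\eps_0>0$ such that
\begin{equation}\label{near}
M(t_*(1+\eps))-\frac{e\gamma\ell\,\eps}{1+\eps}<M(t_*),\qquad0<\eps\le\eps_0.
\end{equation}
Fix an integer $k\ge\theta+1$. Take $T$ so large that $2F(s)\ge\gamma e^{\alpha_0s^2}/(\alpha_0s^2)$ for $s\ge\sqrt{T/\alpha_0}$, and
\begin{equation}\label{far}
\frac{\gamma\ell}{1+\eps}\cdot\frac{\eps^kT^{k-1}}{k!}>(1+\eps)^\theta M(t_*)\ge M(t_*(1+\eps)),\qquad\eps\ge\eps_0.
\end{equation}
If $v_n\wto0$, then the integral of $A\Phi_{\alpha_*}(v_n)$ over $\{\alpha_*v_n^2<T\}$ is at most $C_T\int Av_n^2=o(1)$. By the definition of $\K$, and after taking an absolute value, there is therefore $v\ge0$ with $\|v\|\le1$ and
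$$
\int_{\{y\ge T\}}Ae^y\ge\ell,\qquad\text{where }y:=\alpha_*v^2.
$$
For $t=t_*(1+\eps)$ with $\eps>0$ we have $\alpha_0tv^2=(1+\eps)y$. Hence
$$
2I(\sqrt t\,v)\le M(t)-\frac\gamma{1+\eps}\int_{\{y\ge T\}}Ae^y\,\frac{e^{\eps y}}y.
$$
On $\{y\ge T\}$ the quotient $e^{\eps y}/y$ is at least $e\eps$, and also at least $\eps^kT^{k-1}/k!$. By \eqref{near} and \eqref{far}, $2I(\sqrt t\,v)<M(t_*)$ for all $t>t_*$. The same holds for $t\le t_*$, since $M$ is increasing and $\int AF(\sqrt{t_*}\,v)>0$. By Lemma \ref{geometry}, $I$ attains its maximum on this ray, and that maximum is at least $c^*$.
\end{proof}

\begin{lemma}\label{nehari}
We always have $d^*\le\frac12M(t_*)$. If $(F_4)$ holds, then $c^*\le d^*$.
\end{lemma}

\begin{proof}
Let $t>t_*$ and choose $\alpha<\alpha_0$ with $\alpha t>\alpha_*$. By $(F_1)$, $F(s)\ge\Phi_\alpha(s)-Cs^2$ for $s\ge0$. The definition of $\alpha_*$ then gives $v\ge0$ with $\|v\|\le1$ and $I(\sqrt t\,v)<0$. The function $\tau\mapsto I(\tau v)$ has an interior maximum in $[0,\sqrt t]$. It gives a point of $\mathcal N$ with energy at most $\frac12M(t)$. Now let $t\to t_*$.

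Let $u\in\mathcal N$, so that $u^+\ne0$. Under $(M_2)$ and $(F_4)$, the function $\tau^{1-2\theta}\frac d{d\tau}I(\tau u)$ is nonincreasing, and it vanishes at $\tau=1$. Hence $I(u)=\max_{\tau\ge0}I(\tau u)\ge c^*$.
\end{proof}

\begin{remark}\label{power}
\upshape The proof of Theorem \ref{T1}(i) uses $\gamma_f>\gamma^*$ only through $c^*<\frac12M(t_*)$. Let $p>2\theta$ and $S_p:=\min_{u\ne0}\|u\|/\|u\|_p$. Testing with a nonnegative minimizer, as in \cite{FZ}, gives the same bound on $c^*$ if
$$
f(s)>\lambda s^{p-1}\quad\text{and}\quad M(S_p^2s^2)-2\lambda s^p/p\le M(t_*)\qquad\text{for all }s>0.
$$
Under $(A_3)$ this is the hypothesis of \cite[Theorems 1.1 and 1.3]{FZ}, with their embedding constant $\zeta\le1$ replaced by $1$.
\end{remark}

\section{Proof of the main theorems}\label{S5}

We begin with compactness.

\begin{proposition}\label{PS}
Under $(F_1)$--$(F_3)$, $I$ satisfies the Palais--Smale condition at every level $c<\frac12M(t_*)$.
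\end{proposition}

\begin{proof}
Let $I(u_n)\to c$ and $I'(u_n)\to0$. By $(F_2)$ there is $s_1$ such that $4\theta F(s)\le sf(s)$ for $s>s_1$. By \eqref{M} and $(F_3)$,
\begin{equation}\label{AR}
I(u)-\frac1{2\theta}I'(u)u\ge\frac1{4\theta}\int_{\{u>s_1\}}Af(u)u\ge0,\qquad u\in H.
\end{equation}
Consequently
$$
m_0\|u_n\|^2\le I'(u_n)u_n+\int Af(u_n)u_n\le C(1+\|u_n\|)+C\int A\min\{u_n^2,s_1^2\}.
$$
Suppose that $\|u_n\|\to\infty$ along a subsequence. We may assume that $u_n/\|u_n\|$ converges in $L^2_A$. Then the last integral is $o(\|u_n\|^2)$ by dominated convergence, a contradiction. So we may assume that $u_n\wto u$, $u_n\to u$ in $L^2_A$ and almost everywhere, and $\|u_n\|^2\to t$. Moreover $\int Af(u_n)u_n\le C$.

Let $\varphi\in H\cap L^\infty$. By the last bound and $(F_2)$, the integrals of $AF(u_n)$ and $Af(u_n)|\varphi|$ over $\{u_n>T\}$ tend to $0$ as $T\to\infty$, uniformly in $n$. For $s\le T$ we have $F(s)\le C_Ts^2$ and $f(s)\le C_T|s|$. Convergence in $L^2_A$ therefore gives
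$$
\int AF(u_n)\to\int AF(u),\qquad m(t)\langle u,\varphi\rangle=\int Af(u)\varphi.
$$
Taking for $\varphi$ the truncations of $u$, we get $m(t)\|u\|^2=\int Af(u)u$. By $(F_3)$ and \eqref{M},
$$
M(t_*)>2c=M(t)-2\int AF(u)\ge M(t)-\frac1\theta m(t)\|u\|^2\ge M(t-\|u\|^2).
$$
Hence $\lim\|u_n-u\|^2=t-\|u\|^2<t_*$. By Lemma \ref{TM}(ii), $(\Phi_\alpha(u_n))$ is bounded in $L_A^r$ for some $\alpha>\alpha_0$ and $r\in(1,2)$. Since $u_n\to u$ in $L_A^{r'}$, inequality \eqref{growth} with $q=0$ gives $\int Af(u_n)(u_n-u)\to0$. Thus $\langle u_n,u_n-u\rangle\to0$, and $u_n\to u$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
By Propositions \ref{minimax} and \ref{PS}, $c^*$ is a critical value. Nontrivial solutions satisfy $I\ge0$ by \eqref{AR}, and $\|u\|>\varrho$ by Lemma \ref{geometry}. By Proposition \ref{PS}, those with $I\le c^*$ form a nonempty compact set. A minimizer $u$ of $I$ on this set is a positive least energy solution. Under $(F_4)$, Lemma \ref{nehari} gives $d^*\le I(u)\le c^*\le d^*$.
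\end{proof}

We turn to nonexistence. Fix a finite $\gamma\in(0,\gamma^*]$, so that $\K<\infty$, and an integer $N>\max\{3,\theta\}$. Let $\mathcal H$ be the set of $h\in C^1([0,\infty))$ such that
$$
0<h\le\gamma,\qquad0\le\frac{h'(s)}{h(s)}\le\frac1{(s+e)\log(s+e)}.
$$
The upper bound on $h'/h$ is needed only for Theorems \ref{T4} and \ref{T5}. For $s>0$ define
$$
f_0(s):=\frac1s\sum_{k\ge N}\frac{(\alpha_0s^2)^k}{k!},\qquad f_h:=hf_0,
$$
and let $F_0$ and $F_h$ be their primitives. The quotient $f_h(s)/s^{2N-1}$ is increasing, so $2NF_h(s)\le sf_h(s)$. Also $sf_0(s)\le e^{\alpha_0s^2}$, the ratio of the two sides tends to $1$, and
\begin{equation}\label{f0}
f_0(s)\le C(s\wedge1)^5\Phi_{\alpha_0}(s),\qquad\frac{F_h}{f_h}\le\frac{F_0}{f_0}\le C,\qquad\lim_{s\to\infty}\frac{2\alpha_0sF_0(s)}{f_0(s)}=1.
\end{equation}
In particular $f_h$ satisfies $(F_1)$--$(F_4)$. Denote its energy functional by $I_h$. We call $(h,u)$ a \emph{solution pair} if $h\in\mathcal H$ and $u$ is a nontrivial critical point of $I_h$. Its \emph{mean height} is
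$$
\mu:=\int Af_h(u)u\Big/\int Af_h(u).
$$

\begin{lemma}\label{key}
Let $(h_n,u_n)$ be solution pairs with mean heights $\mu_n\to\infty$, and put $t_n:=\|u_n\|^2$. Suppose that either $I_{h_n}(u_n)\le\frac12M(t_*)$ for all $n$, or
\begin{equation}\label{excess}
t_n\le t_*\Big(1+\frac{1+o(1)}{\alpha_0\mu_n^2}\Big).
\end{equation}
Then $\liminf h_n(2\mu_n)\ge\gamma^*$. In particular, no such sequence exists if $\gamma^*=\infty$.
\end{lemma}

\begin{proof}
Write $f_n,F_n$ for $f_{h_n},F_{h_n}$, and let $P_n:=\int Af_n(u_n)$. Then $m(t_n)t_n=\mu_nP_n$.

\emph{Step 1: $u_n\wto0$ and $t_n\to t_*$.} By \eqref{M},
$$
I_{h_n}(u_n)=I_{h_n}(u_n)-\frac1{2N}I_{h_n}'(u_n)u_n\ge\frac12\Big(1-\frac\theta N\Big)M(t_n).
$$
So $(t_n)$ is bounded under either assumption. It follows that $P_n\to0$, and $\int AF_n(u_n)\to0$ by \eqref{f0}. Hence $\limsup t_n\le t_*$ under either assumption. For $\varphi\in C_c^\infty$ we have $m_0|\langle u_n,\varphi\rangle|\le P_n\|\varphi\|_\infty$, so $u_n\wto0$. If a subsequence of $(t_n)$ had a limit below $t_*$, then \eqref{f0} and Lemma \ref{TM}(ii) would give
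$$
m_0t_n\le C\int Au_n^3\Phi_{\alpha_0}(u_n)\le C\|u_n\|^3_{L_A^{3r'}}=o(t_n)
$$
along it, which is impossible.

\emph{Step 2: values below $\mu_n$ are negligible.} For $s>0$, testing the equation with $u_n\wedge s$ gives $\langle u_n,u_n\wedge s\rangle\le sP_n/m(t_n)=st_n/\mu_n$. Therefore
\begin{equation}\label{trunc}
\|u_n\wedge s\|^2=\langle u_n,u_n\wedge s\rangle-s\int b\,(u_n-s)^+\le\frac{st_n}{\mu_n}+b_0s\int(u_n-s)^+.
\end{equation}
For $s=1$ we use
$$
\int(u_n-1)^+\le\|u_n\|_2\,|\{u_n>1\}|^{1/2}\le\|u_n\|_2\|u_n\wedge1\|_4^2=o(\|u_n\wedge1\|^2),
$$
and obtain $\|u_n\wedge1\|^2\le C/\mu_n$. Now fix $\delta\in(0,1)$ and let $s=s_n:=(1-\delta)\mu_n$. The last term of \eqref{trunc} is at most $b_0\|u_n\|_2^2$, so $\limsup\|u_n\wedge s_n\|^2\le(1-\delta)t_*$. By \eqref{f0}, H\"older's inequality and Lemma \ref{TM}(ii),
\begin{equation}\label{low}
\int_{\{u_n\le s_n\}}A\big(f_n(u_n)+F_n(u_n)\big)\le C\int A(u_n\wedge1)^5\Phi_{\alpha_0}(u_n\wedge s_n)\le C_\delta\mu_n^{-5/2}.
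\end{equation}

Under the probability measure $P_n^{-1}Af_n(u_n)\,dx$, the function $X_n:=u_n/\mu_n\ge0$ has mean $1$. Since $\mu_nP_n\to t_*m(t_*)$, estimate \eqref{low} shows that the measure of $\{X_n\le1-\delta\}$ tends to $0$ for each $\delta$. So the mean of $(1-X_n)^+$ tends to $0$. The mean of $|X_n-1|$ is twice that, and also tends to $0$. With $D_n:=\{|X_n-1|\le\delta\}$, we conclude that
\begin{equation}\label{mass}
\int_{D_n}Af_n(u_n)u_n\to t_*m(t_*).
\end{equation}

\emph{Step 3: the energy bound implies \eqref{excess}.} By \eqref{f0} and \eqref{low},
$$
2\int AF_n(u_n)\le\frac{(1+o(1))P_n}{\alpha_0(1-\delta)\mu_n}+C_\delta\mu_n^{-5/2}=\frac{t_*m(t_*)+o(1)}{(1-\delta)\alpha_0\mu_n^2}.
$$
If $I_{h_n}(u_n)\le\frac12M(t_*)$, the left side is at least $M(t_n)-M(t_*)=(m(t_*)+o(1))(t_n-t_*)$. As $\delta$ is arbitrary, \eqref{excess} follows.

\emph{Step 4: conclusion.} Let $v_n:=u_n/\sqrt{t_n}$, so that $\|v_n\|=1$ and $v_n\wto0$. By \eqref{excess}, uniformly on $D_n$,
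$$
\alpha_0u_n^2=\alpha_*v_n^2+\alpha_0u_n^2(1-t_*/t_n)\le\alpha_*v_n^2+(1+\delta)^2+o(1).
$$
Also $\int_{D_n}A\le s_n^{-2}\int Au_n^2\to0$. Hence
$$
\int_{D_n}Af_n(u_n)u_n\le h_n(2\mu_n)\int_{D_n}Ae^{\alpha_0u_n^2}\le h_n(2\mu_n)\,e^{(1+\delta)^2}\K+o(1).
$$
We compare this with \eqref{mass} and let $\delta\to0$. The result is $t_*m(t_*)\le e\K\liminf h_n(2\mu_n)$.
\end{proof}

\begin{lemma}\label{diag}
Let $\mathcal S$ be a set of solution pairs such that $\liminf h_n(2\mu_n)\ge\gamma$ for every sequence in $\mathcal S$ with $\mu_n\to\infty$. Then some $h\in\mathcal H$ with $\lim_{s\to\infty}h(s)=\gamma$ occurs in no pair of $\mathcal S$.
\end{lemma}

\begin{proof}
Define
$$
\omega(s):=\inf\{h(2\mu):(h,u)\in\mathcal S,\ 2\mu\ge s\},
$$
with $\omega(s):=\gamma$ if the set is empty. Then $\omega\le\gamma$ is nondecreasing and tends to $\gamma$.

We claim that $\omega(0)>0$. For any solution pair, the definition of $\mu$ gives $\int_{\{u>2\mu\}}Af_h(u)\le\frac12\int Af_h(u)$. If $\mu\le L$, it follows that
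$$
m_0\|u\|^2\le\mu\int Af_h(u)\le2\mu\,h(2\mu)\int_{\{u\le2\mu\}}Af_0(u)\le C_L\,h(2\mu)\|u\|^2.
$$
So $h(2\mu)\ge m_0/C_L$. Choosing $L$ with $\omega(2L)>0$ proves the claim.

Fix $D>\log(\gamma/\omega(0))$. Choose $0<s_1<s_2<\cdots$ such that
$$
\log\frac\gamma{\omega(s_j)}<2^{-j}D,\qquad\int_{s_j}^{s_{j+1}}\frac{ds}{(s+e)\log(s+e)}>D.
$$
There is a nonincreasing $C^1$ function $\chi$ with $\chi=D$ on $[0,s_1]$, $\chi(s_{j+1})=2^{-j}D$, and $|\chi'(s)|\le1/((s+e)\log(s+e))$. Then $h:=\gamma e^{-\chi}$ lies in $\mathcal H$, tends to $\gamma$, and satisfies $h<\omega$ everywhere. A pair $(h,u)\in\mathcal S$ would give $\omega(2\mu)\le h(2\mu)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
By Lemma \ref{key}, we can apply Lemma \ref{diag} to the set of solution pairs with $I_h(u)\le\frac12M(t_*)$. For the resulting $f=f_h$, every nontrivial solution has energy greater than $\frac12M(t_*)$. But $d^*\le\frac12M(t_*)$ by Lemma \ref{nehari}.
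\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{level}, only the inequality in \eqref{formula} remains. Fix $R$ and apply \eqref{circle} to $\psi_{\eps,R}$ on the circle $\partial B_\eps(0)$. By \eqref{moser}, as $\ell=\log(R/\eps)\to\infty$,
$$
\ell\le\Big(1+\frac{R^2M_R}{4\ell}\Big)\Big(\ell+\log\frac{r_b(0)}R+o(1)\Big).
$$
Hence $\Lambda\ge r_b(0)^2\ge R^2e^{-R^2M_R/2}$ for every $R>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $j\ge2$ let $x_j:=(j,0)$ and $\eps_j:=e^{-j^2}$. Put
$$
V:=\sum_{j\ge2}2^{-j}\eps_j^{-2}\mathbf 1_{B_{\eps_j}(x_j)},\qquad b:=1+|x|^2+V,\qquad A:=1+V^{1/\beta_0}.
$$
Then $V\in L^1\cap L^\infty_{\rm loc}$, and $(b_1)$--$(b_3)$ and $(A_1)$--$(A_2)$ hold. Let $q:=\beta_0/(\beta_0-1)$ and $\psi_j:=\psi_{\eps_j,1/j}(\cdot-x_j)$. By \eqref{moser}, $1\le\|\psi_j\|^2\le1+Cj^{-2}+C2^{-j}j^2$. Therefore
$$
\int_{B_{\eps_j}(x_j)}A\Phi_\alpha(\psi_j/\|\psi_j\|)\ge\exp\Big(j^2\Big(\frac\alpha{2\pi}-\frac2q+o(1)\Big)\Big).
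$$
This is unbounded if $\alpha>4\pi/q$. With Lemma \ref{TM}, we get $\alpha_*=4\pi/q$.

Let $\|v_n\|\le1$ and $v_n\wto0$. By Lemma \ref{known}(i), $\Phi_{\alpha_*}(v_n)\to0$ in $L^1$. By \eqref{split} and Lemma \ref{known}(ii), this sequence is bounded in $L^q$. So it tends weakly to $0$ in $L^q$. Since $V^{1/\beta_0}\in L^{\beta_0}$, we get $\int A\Phi_{\alpha_*}(v_n)\to0$. Thus $\K=0$ and $\gamma^*=\infty$.
\end{proof}

For Theorem \ref{T4} we show that all large solutions satisfy \eqref{excess}. The next lemma is an energy expansion of the type proved in \cite{MM}. We derive it in a logarithmic variable, as in \cite{AP}, because we need it uniformly in $h$.

\begin{lemma}\label{radial}
Under the hypotheses of Theorem \ref{T4}, let $(h_n,u_n)$ be solution pairs with $a_n:=\sup u_n\to\infty$. Then
$$
\|u_n\|^2=\frac{4\pi}{\alpha_0}\Big(1+\frac{1+o(1)}{\alpha_0a_n^2}\Big).
$$
\end{lemma}

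\begin{proof}
We omit the index $n$ and write $f:=f_h$ and $\rho:=f(u)/m(\|u\|^2)$. Let $b=0$ in $B_R$.

\emph{Step 1: symmetry.} Since $-\Delta u\le\rho$ and $u,\rho\in L^2$, the function $u$ is bounded and tends to $0$ at infinity. We use moving planes \cite{GNN}. For $\lambda>0$, the function $w_\lambda(x):=u(2\lambda-x_1,x_2)-u(x)$ satisfies
$$
-\Delta w_\lambda+c_\lambda w_\lambda=\big(b(x)-b(2\lambda-x_1,x_2)\big)u(2\lambda-x_1,x_2)\ge0\quad\text{in }\{x_1>\lambda\},
$$
where $c_\lambda-b$ is bounded independently of $\lambda$. The right side is not identically zero, since otherwise $b$ would be periodic in $x_1$. Outside a fixed ball $c_\lambda>0$, so $w_\lambda$ has no negative minimum there. Thus $w_\lambda>0$ for large $\lambda$, and the strong maximum principle and Hopf's lemma allow us to decrease $\lambda$ to $0$. This works in every direction. So $u$ is radial and nonincreasing, and so are $\rho$ and $\rho/u$.

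Below we use only that $\rho/f_0(u)$ is a positive nondecreasing function of $u$ whose logarithmic derivative is $o(1/u)$ at infinity, uniformly in $n$. After multiplying $u$ by $\sqrt{\alpha_0}$, we may therefore assume $\alpha_0=1$. Then, uniformly in $n$,
\begin{equation}\label{logf}
(\log f)'(s)=2s-\frac{1+o(1)}s\quad\text{as }s\to\infty.
\end{equation}

\emph{Step 2: the exterior of $B_R$.} We claim that
\begin{equation}\label{outer}
\frac{\rho(R)}{u(R)}\to0\ \text{ and }\ \int_{B_R}\rho\le\frac Ca
\quad\Longrightarrow\quad u(R)\le\frac Ca\ \text{ and }\ \int_{\{|x|>R\}}\rho u=o(a^{-2}).
\end{equation}
Indeed, let $s:=u(R)$. Then $s\le C\|u\wedge s\|$, and $\int_{\{|x|>R\}}\rho u=o(\|u\wedge s\|^2)$ because $\rho/u$ is nonincreasing. Since $b\ge0$,
$$
\|u\wedge s\|^2\le\langle u,u\wedge s\rangle\le Cs/a+o(\|u\wedge s\|^2).
$$
So $\|u\wedge s\|\le C/a$, which proves \eqref{outer}.

\emph{Step 3: the region $u\ge a/2$.} Let $\eps^2:=4/(a\rho(0))$. From $\lambda_1(\R^2)\|u\|_2^2\le\int\rho u$ we get $\rho(0)\ge\lambda_1(\R^2)a$, so $\eps\to0$. Put $r=\eps e^{\tau/2}$ for $\tau\le\tau_R:=2\log(R/\eps)$, and define
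$$
z(\tau):=a(a-u(r)),\qquad Q:=z'=\frac a{4\pi}\int_{B_r}\rho,\qquad W:=Q'=\frac{ar^2\rho}4=e^\tau\frac{f(u)}{f(a)}.
$$
All three functions lie between $0$ and $e^\tau$. Let $\tau_1$ be the largest $\tau\le\tau_R$ at which $u\ge a/2$; then $\tau_1\to\infty$. By \eqref{logf}, for $\tau\le\tau_1$,
\begin{equation}\label{W}
W=e^{\tau-2z+z^2/a^2}(a/u)^{1+o(1)}\le Ce^{\tau-3z/2}.
\end{equation}
Hence $z$ converges in $C^2_{\rm loc}(\R)$ to the unique solution of $z''=e^{\tau-2z}$ with $0\le z\le e^\tau$, which is $\log(1+e^\tau)$. In the limit, $Q$ increases from $0$ to $1$ and $z=-\log(1-Q)$. By convexity, $z\ge\frac56\tau-C$ for large $n$. Then \eqref{W} gives $W\le Ce^{-3z/10}$, and so
\begin{equation}\label{dom}
(1+z)W\le Ce^{-|\tau|/5}\quad\text{and}\quad Q\le C\qquad\text{for }\tau\le\tau_1.
\end{equation}
If $\tau_1=\tau_R$ along a subsequence, then $\rho(R)/u(R)=4W(\tau_R)/(aR^2u(R))\to0$, and \eqref{outer} contradicts $u(R)\ge a/2$. So for large $n$ we have $\tau_1<\tau_R$, $z(\tau_1)=a^2/2$ and $W(\tau_1)=o(a^{-2})$.

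We have $W'=W(1-a^{-1}(\log f)'(u)Q)$. Using \eqref{logf} and integrating, we find for $\tau\le\tau_1$
\begin{equation}\label{first}
W=Q-Q^2+\frac{J(\tau)}{a^2},\qquad J(\tau):=\int_{-\infty}^\tau\Big(2z+(1+o(1))\frac au\Big)QQ'\ge0.
\end{equation}
By \eqref{dom} and dominated convergence,
$$
J(\tau_1)\to\int_0^1\big(1-2\log(1-q)\big)q\,dq=2,\qquad\int_{-\infty}^{\tau_1}zQ'\to-\int_0^1\log(1-q)\,dq=1.
$$
Since $Q(\tau_1)\ge Q(0)\to1/2$, identity \eqref{first} yields $Q(\tau_1)=1+(2+o(1))a^{-2}$. Therefore
\begin{equation}\label{core}
\int_{\{u\ge a/2\}}\rho u=4\pi\int_{-\infty}^{\tau_1}\Big(1-\frac z{a^2}\Big)Q'=4\pi\Big(1+\frac{1+o(1)}{a^2}\Big).
\end{equation}

\emph{Step 4: the region $u<a/2$.} By \eqref{first}, $1-Q\le W/Q\le CW$ on $[0,\tau_1]$, while $Q>1$ on $[\tau_1,\tau_R]$. Integrating, we get $\tau\le z+C=a^2-au+C$ on $[0,\tau_R]$. Also $f(u)/f(a)\le f_0(u)/f_0(a)$ and $f_0(s)\le s^{2N-1}e^{s^2}$. So on $[\tau_1,\tau_R]$,
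$$
W\le Ca\,u^{2N-1}e^{u^2-au}\le Ca\,u^{2N-1}e^{-au/2}.
$$
There $|du/d\tau|=Q/a\ge1/a$. It follows that
$$
\int_{\tau_1}^{\tau_R}W\le Ca^2\int_0^\infty s^{2N-1}e^{-as/2}\,ds\le Ca^{2-2N},\qquad\frac{\rho(R)}{u(R)}\le Ca^{2-2N}.
$$
With \eqref{outer}, this gives $\int_{\{u<a/2\}}\rho u=o(a^{-2})$. Since $\|u\|^2=\int\rho u$, the lemma follows from \eqref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Here $t_*=4\pi/\alpha_0$ by Theorem \ref{T2}. For any sequence of solution pairs with $\mu_n\to\infty$ we have $a_n\ge\mu_n$, so Lemma \ref{radial} gives \eqref{excess}. By Lemma \ref{key}, we can apply Lemma \ref{diag} to the set of all solution pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Take $H=W_0^{1,2}(B_R)$, $b=0$ and $A=1$. Then $\alpha_*=4\pi$ and $\K\le\pi eR^2$, by Lemma \ref{known}(iii) and \eqref{moser}. Step 4 of Proposition \ref{level}, with $x_0=0$ and the Green function of the disc, gives $\K=\pi eR^2$. Thus $\gamma^*=\gamma_R$.

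Sections \ref{S3} and \ref{S4}, Proposition \ref{PS} and Lemmas \ref{key} and \ref{diag} use only the following properties of $H$: the compact embeddings, Lemma \ref{TM}, stability under truncation, and the density of test functions. All of them hold in $W_0^{1,2}(B_R)$. This proves the existence statement.

Positive solutions with $f=f_h$ are radially decreasing by \cite{GNN}. Steps 3 and 4 of Lemma \ref{radial} apply with $\lambda_1(B_R)$ in place of $\lambda_1(\R^2)$. Step 2 is not needed, because $u(R)=0$ forces $\tau_1<\tau_R$ and there is no exterior region. We conclude as in the proof of Theorem \ref{T4}.
\end{proof}

\end{document}
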